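\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\xX}{\mathbf{x}}
\newcommand{\yY}{\mathbf{y}}
\newcommand{\zZ}{\mathbf{z}}
\newcommand{\eE}{\mathbf{e}}
\newcommand{\nN}{\mathbf{n}}
\newcommand{\OO}{\mathbf{0}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\spt}{spt}

\title[Conical Self-Shrinkers of Small Entropy]{A Short Proof of the Bernstein--Wang Theorem on Asymptotically Conical Self-Shrinkers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bernstein and Wang proved that when an asymptotically conical self-shrinker in $\Real^{n+1}$ has entropy at most that of $\Sph^{n-1}\times\Real$, the complement of its link in the unit sphere consists of two copies of the self-shrinker. We give a short proof for all $n\geq2$, including the case of equal entropy. It replaces the lowest eigenfunction of the stability operator by the explicit function $\sqrt{H^2+\delta^2}$, and the asymptotic analysis of the perturbed flow by a degree argument.
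\end{abstract}
\maketitle

\section{Introduction}
A \emph{self-shrinker} is a hypersurface $\Sigma\subset\Real^{n+1}$ whose mean curvature $H$ and unit normal $\nN$ are related by
\begin{equation}\label{ShrinkerEqn}
2H=\xX\cdot\nN.
\end{equation}
Equivalently, $\{\sqrt{-t}\,\Sigma\}_{t<0}$ is a mean curvature flow. The \emph{Gaussian area} of a hypersurface, and its \emph{entropy} in the sense of Colding--Minicozzi \cite{CM}, are
\[
F[\Sigma]=\int_\Sigma\Phi\,d\cH^n,\qquad
\lambda[\Sigma]=\sup_{\rho>0,\ \yY\in\Real^{n+1}}F[\rho\Sigma+\yY],
\]
where $\Phi=(4\pi)^{-n/2}e^{-|\xX|^2/4}$. We call $\Sigma$ \emph{asymptotically conical} if, as $\rho\to0$, the hypersurfaces $\rho\Sigma$ converge in $C^\infty_{loc}(\Real^{n+1}\setminus\{\OO\})$ to the cone over a non-empty closed hypersurface $\cL(\Sigma)$ of the unit sphere $\Sph^n$. This hypersurface is the \emph{link}. Our purpose is to give a short proof of the following result \cite[Theorem 1.1]{BW}.

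\begin{thm}[Bernstein--Wang]\label{MainThm}
Suppose that $n\geq2$ and that $\Sigma\subset\Real^{n+1}$ is an asymptotically conical self-shrinker with $\lambda[\Sigma]\leq\lambda_{n-1}$. Then $\Sph^n\setminus\cL(\Sigma)$ has exactly two components, each of them is diffeomorphic to $\Sigma$, and $\cL(\Sigma)$ is connected.
\end{thm}

Here $\lambda_k=\lambda[\Sph^k_*]=F[\Sph^k_*\times\Real^{n-k}]$, where $\Sph^k_*=\sqrt{2k}\,\Sph^k$. Stone \cite{Stone} showed that
\begin{equation}\label{StoneEqn}
2>\lambda_1>\lambda_2>\cdots>1.
\end{equation}

The overall plan is that of \cite{BW}, which adapts the treatment of closed self-shrinkers by Colding--Ilmanen--Minicozzi--White \cite{CIMW}. One pushes $\Sigma$ to either side, runs the mean curvature flow from time $-1$, excludes singularities using the entropy bound, and arrives at a star-shaped hypersurface at time $0$. In \cite{BW} the push is by the lowest eigenfunction of the stability operator $L$. Much of that paper is spent on two-sided decay estimates for this function, on the entropy of its graph, and on the position of the resulting flow relative to the cone at infinity.

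Later work has extended the method to flows with singularities. Hershkovits--White \cite{HW} and Mramor \cite{Mramor} start from the perturbations of \cite{CIMW} and \cite{BW}, respectively. Chodosh--Choi--Mantoulidis--Schulze \cite{CCMS} construct, for $2\leq n\leq6$, ancient one-sided weak flows that are star-shaped at time $0$. We stay with smooth flows and make two main changes to the argument of \cite{BW}.

First, we push by
\[
f=\sqrt{H^2+\delta^2},
\]
where $\delta>0$ is small. Like a positive constant, this function has $Lf$ bounded below by a positive number. Like $|H|$, it decreases $F$ to second order even after translations and dilations are taken into account. Both facts come from one short computation -- see Proposition \ref{FunctionProp}. No spectral theory or decay estimate for eigenfunctions is needed. Moreover, the graph is \emph{uniformly} shrinker mean convex, so a single linear maximum principle gives the estimate we need along the flow -- see Proposition \ref{PinchProp}.

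Second, we show that the topological conclusion needs no information about the time $0$ slice at infinity except that each point has moved a bounded distance. This is automatic for a flow of bounded curvature. The two radial projections then fit together to give a map from the double of the compactification of $\Sigma$ to $\Sph^n$, and the theorem follows by computing its degree -- see Section \ref{TopSec}. We therefore use no barriers or Harnack inequality, and we never compare the flow with $\sqrt{-t}\,\Sigma$ or with the cone.

Singularities are excluded by the blow-up argument of \cite{CIMW,BW}. The regularity of the blow-up, which \cite{BW} treats separately for $n=2$ and $n\geq3$, is proved in Appendix \ref{App} in all dimensions at once, by means of an identity of Hutchinson \cite{Hutchinson}. No result of \cite{BW} or \cite{CIMW} is assumed. The standard theorems on mean curvature flow that we use are stated in the next section.

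\section{Notation and Background}
Hypersurfaces are smooth, properly embedded and without boundary, unless they are called immersed. Integrals over immersed hypersurfaces count multiplicity. Our conventions are $A=d\nN$ and $H=\operatorname{tr}A$, so the mean curvature vector is $-H\nN$. For $X=(\yY,t_0)\in\Real^{n+1}\times\Real$ and $t<t_0$, put
\[
\Phi_X(\xX,t)=(4\pi(t_0-t))^{-\frac n2}e^{-\frac{|\xX-\yY|^2}{4(t_0-t)}}.
\]
When $t_0>-1$, put
\[
F_X[\Gamma]=\int_\Gamma\Phi_X(\cdot,-1)=F\big[(1+t_0)^{-1/2}(\Gamma-\yY)\big].
\]
Thus $F_O=F$ for $O=(\OO,0)$.

An asymptotically conical $\Sigma$ is, outside a compact set, a graph over its cone. Rescaling the convergence in the definition gives the following facts.
\begin{enumerate}
\item[(C1)] $|\nabla^kA|\leq C_k(1+|\xX|)^{-1-k}$ for every $k\geq0$.
\item[(C2)] If $|\yY_i|\to\infty$, then a subsequence of $\Sigma-\yY_i$ converges in $C^\infty_{loc}$ to a multiplicity one hyperplane or to the empty set.
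\item[(C3)] The disjoint union $\overline\Sigma=\Sigma\sqcup\cL(\Sigma)$ is a compact topological manifold with boundary $\cL(\Sigma)$. Here points $p_i\in\Sigma$ converge to $q\in\cL(\Sigma)$ when $|\xX(p_i)|\to\infty$ and $\xX(p_i)/|\xX(p_i)|\to q$.
\end{enumerate}

On a self-shrinker we write $\langle u,v\rangle=\int_\Sigma uv\,\Phi$ and $\|u\|^2=\langle u,u\rangle$, and we set
\[
L=\Delta-\tfrac12\xX\cdot\nabla+|A|^2+\tfrac12.
\]
This operator is symmetric on functions which, together with their first two derivatives, grow polynomially, provided that $|A|$ is bounded and the entropy is finite. We recall from \cite[Sections 3--5]{CM} that
\begin{equation}\label{EigenEqn}
LH=H,\qquad L(\yY\cdot\nN)=\tfrac12\,\yY\cdot\nN,
\end{equation}
and that a variation $\Sigma_s$ of $\Sigma=\Sigma_0$ with normal speed $u_s$ satisfies
\begin{equation}\label{VarEqn}
\frac{d}{ds}F[\Sigma_s]=-\frac12\int_{\Sigma_s}(\xX\cdot\nN-2H)u_s\,\Phi,
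\qquad
\frac{\partial}{\partial s}\Big|_{s=0}(\xX\cdot\nN-2H)=2Lu_0.
\end{equation}

Call a properly immersed hypersurface $\Gamma$ with a chosen unit normal \emph{admissible} if each $|\nabla^kA|$ is bounded and its area in any ball of radius $R\geq1$ is at most $CR^n$. We use five standard results.

\smallskip
\noindent(F1) \emph{Existence} \cite[Sections 3 and 4]{EH}. An admissible $\Gamma$ is the time $-1$ slice of a smooth family of immersions $\phi_t$, $t\in[-1,T)$, with $\partial_t\phi_t=-H\nN$. The curvature is bounded on each compact time interval, and it is unbounded on $[-1,T)$ if $T<\infty$. The length $T+1$ has a positive lower bound depending only on $n$ and a bound for $|A_\Gamma|$.

We call this the flow of $\Gamma$ and denote its slices by $\Gamma_t$. On compact time intervals $|\phi_t-\phi_{-1}|$ is bounded, and the area element never increases. So the $\Gamma_t$ remain proper and of polynomial area growth.

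\smallskip
\noindent(F2) \emph{Monotonicity} \cite{Huisken}, \cite[Theorem 4.11]{Ecker}. For a smooth proper flow of polynomial area growth, $X=(\yY,t_0)$ and $t<t_0$,
\[
\frac d{dt}\int_{\Gamma_t}\Phi_X=-\int_{\Gamma_t}\Big(H-\frac{(\xX-\yY)\cdot\nN}{2(t_0-t)}\Big)^2\Phi_X.
\]
The limit of $\int_{\Gamma_t}\Phi_X$ as $t\uparrow t_0$ is the Gaussian density $\Theta(X)$. If the flow is smooth at time $t_0$, then $\Theta(X)$ is the number of sheets of $\Gamma_{t_0}$ through $\yY$.

\smallskip
In (F3) and (F4) the flow is as in (F1), with $T<\infty$, and is embedded for $T-r^2<t<T$.

\smallskip
\noindent(F3) \emph{Local regularity} \cite{WhiteReg}. There are $\eta,C>0$, depending only on $n$, with the following property. If $\int_{\Gamma_t}\Phi_{(\zZ,s)}\leq1+\eta$ whenever $\zZ\in B_r(\yY)$ and $T-r^2<t<s<T$, then $|A|\leq C/r$ on $\Gamma_t\cap B_{r/2}(\yY)$ for $T-r^2/4<t<T$. In particular, $\Theta(\yY,T)>1$ if $|A|$ is unbounded near $(\yY,T)$.

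\smallskip
\noindent(F4) \emph{Tangent flows} \cite[Lemma 8]{Ilmanen}, \cite{WhiteStrat}. If $\Theta(\yY,T)>0$, then there are $r_i\to0$ such that $M_i=r_i^{-1}(\Gamma_{T-r_i^2}-\yY)$ satisfies
\[
\int_{M_i}(2H-\xX\cdot\nN)^2\Phi\to0
\]
and converges to an integral varifold $V$ with mean curvature vector $-\xX^\perp/2$ and $F[V]=\lambda[V]=\Theta(\yY,T)$. If $V$ is a hypersurface of multiplicity one, then the convergence is in $C^\infty_{loc}$ \cite{WhiteReg}.

\smallskip
\noindent(F5) \emph{Mean convex self-shrinkers} \cite{Huisken,Huisken2}, \cite[Theorem 0.17]{CM}. A connected self-shrinker of polynomial area growth on which $H$ does not change sign is a hyperplane or a rotation of $\Sph^k_*\times\Real^{n-k}$ for some $1\leq k\leq n$.

\section{Uniform Shrinker Mean-Convexity}
Along a mean curvature flow, consider
\[
S=\xX\cdot\nN+2tH.
\]
Up to sign, this is the shrinker mean curvature of \cite{BW}. With $\Box=\partial_t-\Delta$, the usual evolution equations are
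\begin{gather*}
\Box H=|A|^2H,\qquad \Box(\xX\cdot\nN)=|A|^2\,\xX\cdot\nN-2H,\\
\Box|A|^2=2|A|^4-2|\nabla A|^2,\qquad \Box|\xX|^2=-2n.
\end{gather*}
The first two give Smoczyk's equation $\Box S=|A|^2S$ \cite{Smoczyk}. Bounds for $|A|$ in terms of $S$ appear in \cite{CIMW,BW}. The version below contains the positivity of $S$ as well.

\begin{prop}\label{PinchProp}
Let $\Gamma$ be admissible, with $\inf_\Gamma(\xX\cdot\nN-2H)>0$. Then there is a $c>0$ such that the flow of $\Gamma$ satisfies
\begin{equation}\label{PinchEqn}
S\geq c\sqrt{1+|A|^2}\qquad\text{for all }t\in[-1,T).
\end{equation}
\end{prop}

\begin{proof}
Let $w=\sqrt{1+|A|^2}$. Since $|\nabla w|\leq|\nabla A|$,
\[
w\,\Box w=|A|^4-|\nabla A|^2+|\nabla w|^2\leq|A|^2w^2.
\]
Choose $c>0$ so that $v=cw-S$ is non-positive at $t=-1$. Then $\Box v\leq|A|^2v$.

Fix $T'<T$ and a constant $K$ larger than the supremum of $|A|^2$ on $[-1,T']$. On this interval $v\leq C(1+|\xX|)$, while $h=e^{K(t+1)}(1+|\xX|^2+2n(t+1))$ grows quadratically and satisfies $\Box h=Kh$. So, for $\sigma>0$, the function $v-\sigma h$ is negative at $t=-1$ and outside a compact set. At a first zero we would have
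\[
0\leq\Box(v-\sigma h)\leq(|A|^2-K)\sigma h<0.
\]
Hence $v<\sigma h$ on $[-1,T']$. Let $\sigma\to0$ and $T'\to T$.
\end{proof}

\section{Perturbations of Asymptotically Conical Self-Shrinkers}
In this section we deform a self-shrinker as in Theorem \ref{MainThm} to a star-shaped hypersurface. We begin with a known consequence of monotonicity; compare \cite[Lemma 7.10]{CM}.

\begin{lem}\label{CenterLem}
Let $\Sigma$ be a self-shrinker of finite entropy and let $X=(\yY,t_0)$ with $t_0>-1$. Then $F_X[\Sigma]\leq F[\Sigma]$, and equality forces $2t_0H+\yY\cdot\nN\equiv0$. Moreover, $F_X[\Sigma]\geq1$ for some $X\neq O$, and $\Sigma$ is connected if $F[\Sigma]<2$.
\end{lem}

\begin{proof}
Apply (F2) to the flow $\sqrt{-t}\,\Sigma$. The integral of $\Phi_X$ equals $F_X[\Sigma]$ at $t=-1$, and it tends to $F[\Sigma]$ as $t\to-\infty$ by dominated convergence. This gives the inequality. If equality holds, the integrand in (F2) vanishes at $t=-1$, which by \eqref{ShrinkerEqn} is the stated identity. For $X$ on the flow with $-1<t_0<0$ we have $F_X[\Sigma]\geq\Theta(X)=1$. The same reasoning shows that each component of $\Sigma$ has $F\geq1$, and the last claim follows.
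\end{proof}

For the rest of the section, $\Sigma$ is a non-flat asymptotically conical self-shrinker with $\lambda[\Sigma]\leq\lambda_{n-1}$. It is connected by Lemma \ref{CenterLem}. Let $\nN$ be either of its unit normals.

\begin{lem}\label{NondegLem}
The function $H$ takes both signs on $\Sigma$. For $\yY\neq\OO$, the function $\yY\cdot\nN$ is orthogonal to $H$ and is not identically zero. Finally, $F_X[\Sigma]<F[\Sigma]$ for $X\neq O$, and $F[\Sigma]>1$.
\end{lem}

\begin{proof}
As $\Sigma$ is non-compact and non-flat, and $|A|\to0$ at infinity, it is none of the hypersurfaces in (F5). So $H$ changes sign. If $\yY\cdot\nN\equiv0$, then $\Sigma$ is invariant under translation along $\yY$, and the decay of $|A|$ makes it flat, which is excluded. Orthogonality follows from \eqref{EigenEqn}. Therefore $2t_0H+\yY\cdot\nN\equiv0$ only when $(\yY,t_0)=O$, and Lemma \ref{CenterLem} gives the remaining claims.
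\end{proof}

We now choose the direction of the perturbation. As in \cite{CM}, the source of instability is the change of sign of $H$.

\begin{prop}\label{FunctionProp}
For $\delta>0$ small enough, $f=\sqrt{H^2+\delta^2}$ has the following properties:
\begin{enumerate}
\item $Lf\geq\delta/2$;
\item $\langle u,Lu\rangle>0$ whenever $u=bf+aH+\zZ\cdot\nN$ with $(a,b,\zZ)\neq(0,0,\OO)$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply $\Delta-\frac12\xX\cdot\nabla$ to $f^2=H^2+\delta^2$. Since $LH=H$ and $|\nabla f|\leq|\nabla H|$, we obtain
\begin{equation}\label{KeyEqn}
fLf=HLH+|\nabla H|^2-|\nabla f|^2+\delta^2\big(|A|^2+\tfrac12\big)\geq f^2-\tfrac12\delta^2.
\end{equation}
As $f\geq\delta$, this gives $Lf\geq f/2\geq\delta/2$.

Next, use the symmetry of $L$, \eqref{EigenEqn} and $\langle H,\zZ\cdot\nN\rangle=0$ to complete the square:
\begin{align*}
\langle u,Lu\rangle
&=b^2\langle f,Lf\rangle+2b\big\langle f,aH+\tfrac12\zZ\cdot\nN\big\rangle+a^2\|H\|^2+\tfrac12\|\zZ\cdot\nN\|^2\\
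&\geq\big\|bf+aH+\tfrac12\zZ\cdot\nN\big\|^2+\tfrac14\|\zZ\cdot\nN\|^2-\tfrac12\delta^2b^2F[\Sigma].
\end{align*}
The inequality comes from \eqref{KeyEqn}. The last line is a quadratic form in $(a,b,\zZ)\in\Real^{n+3}$, and as $\delta\to0$ it converges to
\[
\big\|b|H|+aH+\tfrac12\zZ\cdot\nN\big\|^2+\tfrac14\|\zZ\cdot\nN\|^2.
\]
If this vanishes, then Lemma \ref{NondegLem} gives first $\zZ=\OO$ and then $b+a=b-a=0$. Thus the limiting form is positive definite, and hence so is the form for small $\delta$.
\end{proof}

Fix such a $\delta$, and let $\Gamma^\epsilon$ be parametrized by
\[
\phi^\epsilon=\xX+\epsilon f\nN:\Sigma\to\Real^{n+1}.
\]
By (C1), $f$ and each of its derivatives are bounded, and so is $|\xX||\nabla f|$. Finite entropy gives $\cH^n(\Sigma\cap B_R(\yY))\leq CR^n$ for all balls. Hence there is an $\epsilon_0>0$ such that the $\Gamma^\epsilon$ with $|\epsilon|\leq\epsilon_0$ are admissible immersed hypersurfaces, with bounds independent of $\epsilon$. We give them the unit normal close to $\nN$.

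The proof of Item (3) below follows the local-to-global scheme of \cite[Theorem 0.15]{CM}. Only a compact range of scales is needed.

\begin{prop}\label{PerturbProp}
Fix $\tau\in(0,1)$ and let $Z=\Real^{n+1}\times[-1+\tau,0]$. For all sufficiently small $\epsilon>0$:
\begin{enumerate}
\item $\xX\cdot\nN-2H\geq\epsilon\delta/2$ on $\Gamma^\epsilon$;
\item $\limsup F_X[\Gamma^\epsilon]\leq1$ as $X\to\infty$ in $Z$;
\item $F_X[\Gamma^\epsilon]<F[\Sigma]$ for every $X\in Z$.
\end{enumerate}
\end{prop}

\begin{proof}
The normal of $\Gamma^\epsilon$ is the unit vector in the direction of $\nN-\epsilon(I+\epsilon fA)^{-1}\nabla f$. So the quantity in Item (1) is a smooth function of $\epsilon$ and of
\[
A,\quad\nabla A,\quad f,\quad\nabla f,\quad\nabla^2f,\quad\xX\cdot\nN=2H,\quad\xX\otimes\nabla f,
\]
all of which are bounded on $\Sigma$. By \eqref{VarEqn} and Taylor's theorem it equals $2\epsilon Lf+O(\epsilon^2)$, uniformly on $\Sigma$. Item (1) now follows from $Lf\geq\delta/2$.

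We prove Item (2) uniformly in $\epsilon$. Let $|\epsilon_i|\leq\epsilon_0$, and let $X_i=(\yY_i,t_i)\in Z$ with $|\yY_i|\to\infty$. At infinity $f\to\delta$ and the derivatives of $f$ tend to zero. So, by (C2), a subsequence of $\Gamma^{\epsilon_i}-\yY_i$ converges to a multiplicity one hyperplane or to the empty set. Since $1+t_i\in[\tau,1]$, the area bounds make the tails of the Gaussian integrals uniformly small. This applies to every subsequence, so
\begin{equation}\label{FarEqn}
\limsup_{i\to\infty}F_{X_i}[\Gamma^{\epsilon_i}]\leq1.
\end{equation}

For Item (3), consider
\[
G(a,b,\zZ)=F\big[(1+\tfrac a2)\Gamma^b+\zZ\big]
\]
near the origin of $\Real^{n+3}$. When $G$ is written as an integral over $\Sigma$, each parameter derivative of the integrand is $O(e^{-|\xX|^2/8})$. So $G$ is smooth, and this decay also justifies \eqref{VarEqn} for the variations $s\mapsto(sa,sb,s\zZ)$. Such a variation has initial normal speed $u=bf+aH+\zZ\cdot\nN$. By \eqref{VarEqn}, the first derivative of $G$ along it vanishes at $s=0$, and the second is $-\langle u,Lu\rangle$. Proposition \ref{FunctionProp} therefore shows that $G$ has a strict local maximum at the origin, with value $F[\Sigma]$.

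Suppose now that $F_{X_i}[\Gamma^{\epsilon_i}]\geq F[\Sigma]$ for some $X_i\in Z$ and $\epsilon_i\downarrow0$. As $F[\Sigma]>1$, the $X_i$ are bounded by \eqref{FarEqn}. Any limit point $X$ satisfies $F_X[\Sigma]\geq F[\Sigma]$, so $X_i\to O$ by Lemma \ref{NondegLem}. But then $F_{X_i}[\Gamma^{\epsilon_i}]=G(a_i,\epsilon_i,\zZ_i)$ for non-zero points $(a_i,\epsilon_i,\zZ_i)$ tending to the origin. This contradicts the strict local maximum.
\end{proof}

\begin{thm}\label{StarThm}
There is a proper embedding $\phi:\Sigma\to\Real^{n+1}$, joined to the inclusion by a smooth family of immersions, such that
\begin{equation}\label{StarEqn}
\sup_\Sigma|\phi-\xX|<\infty\qquad\text{and}\qquad\phi\cdot\nN_\phi>0.
\end{equation}
Here $\nN_\phi$ is the unit normal obtained by continuing $\nN$ along the family.
\end{thm}

\begin{proof}
By (F1) there is a $\tau\in(0,1)$ such that the flow of every $\Gamma^\epsilon$, $|\epsilon|\leq\epsilon_0$, has $T>-1+2\tau$. Take $\epsilon$ as in Proposition \ref{PerturbProp} for this $\tau$, and let $\phi_t$ be the flow of $\Gamma^\epsilon$. It satisfies \eqref{PinchEqn}. By (F2),
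\begin{equation}\label{DensityEqn}
\Theta(X)\leq F_X[\Gamma^\epsilon]<F[\Sigma]\leq\lambda_{n-1}<2
\end{equation}
for every $X\in Z$ whose time is at most $T$. In particular, $\phi_t$ is an embedding when $t\in[-1+\tau,0]$ and $t<T$. If $T>0$, then $\phi=\phi_0$ is as required, since the speed is bounded on $[-1,0]$ and $S=\xX\cdot\nN$ at time $0$.

Suppose instead that $T\leq0$. By (F2) and Item (2) of Proposition \ref{PerturbProp}, the hypothesis of (F3) holds with $r=\sqrt\tau$ whenever $|\yY|$ is large. So the curvature stays bounded outside a fixed ball, and it must be unbounded near some point $(\yY,T)$. By (F3) and \eqref{DensityEqn},
\[
1<\Theta(\yY,T)<\lambda_{n-1}.
\]
Let $M_i\to V$ be given by (F4). After rescaling, \eqref{PinchEqn} implies that on $M_i$
\begin{equation}\label{RescaledEqn}
c|A|\leq r_i|\yY+r_i\xX|+2(T-r_i^2)H.
\end{equation}
The last term is at most $|\xX|+|2H-\xX\cdot\nN|$. By (F4) and the Cauchy--Schwarz inequality, the integral of $|2H-\xX\cdot\nN|$ over $M_i\cap B$ tends to zero for each ball $B$. Hence there is a constant $C=C(B)$ with
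\[
\int_{M_i\cap B}(|A|-C)_+\to0.
\]
The density of $V$ is everywhere at most $\lambda[V]<2$. By Lemma \ref{RegLem}, it equals one at each point of the support. Allard's regularity theorem \cite[Theorem 24.2]{Simon} and elliptic regularity now show that $V$ is a smooth self-shrinker $M$ of multiplicity one. It is connected by Lemma \ref{CenterLem}, and $M_i\to M$ in $C^\infty_{loc}$ by (F4).

Passing to the limit in \eqref{RescaledEqn} along a subsequence gives $c|A|\leq2TH$ on $M$. Thus $M$ is flat if $T=0$, and $H\leq0$ on $M$ if $T<0$. In either case (F5) applies. Since $1<F[M]<\lambda_{n-1}$, \eqref{StoneEqn} leaves only $M=\Sph^n_*$. But then $M_i$ has a compact component for large $i$. This is impossible, because $M_i$ is diffeomorphic to the connected non-compact manifold $\Sigma$.
\end{proof}

\section{Topology of the Complement of the Link}\label{TopSec}
Let $\Sigma$ and $\nN$ be as in the previous section, and write $\cL=\cL(\Sigma)$. Orient $\Sigma$ by $\nN$ and $\Sph^n$ by its outward normal. As in \cite[Section 5]{BW}, we project radially. Here, however, disjointness from the cone is a conclusion and not a hypothesis.

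\begin{prop}\label{RadialProp}
For $\phi$ as in Theorem \ref{StarThm}, the map $\Pi=\phi/|\phi|$ is an orientation-preserving diffeomorphism of $\Sigma$ onto an open set $\Omega\subset\Sph^n\setminus\cL$. It extends continuously to $\overline\Sigma$ as the identity on $\cL$. In particular, $\cL\subset\overline\Omega$.
\end{prop}

\begin{proof}
Since $\phi\cdot\nN_\phi>0$, the map $\Pi$ is defined and is an orientation-preserving local diffeomorphism. By the Jordan--Brouwer theorem, the connected, properly embedded hypersurface $\phi(\Sigma)$ divides $\Real^{n+1}$ into two components, and $\nN_\phi$ always points into the same one. A ray from the origin passes transversally into that component each time it meets $\phi(\Sigma)$. So it meets $\phi(\Sigma)$ at most once. Hence $\Pi$ is injective, and it is a diffeomorphism onto an open set $\Omega$.

If $p_i\in\Sigma$ converge in $\overline\Sigma$ to $q\in\cL$, then $\Pi(p_i)\to q$, because $|\phi-\xX|$ is bounded. This gives the extension. If we also had $q=\Pi(p)$ with $p\in\Sigma$, then the continuity of $\Pi^{-1}$ on $\Omega$ would give $p_i\to p$, whereas $|\xX(p_i)|\to\infty$. Every $q\in\cL$ is the limit of such a sequence, so $\Omega\cap\cL=\emptyset$.
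\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
By Lemma \ref{CenterLem}, $\Sigma$ is connected. If it is flat, then it is a hyperplane through the origin and the theorem is clear. Otherwise, apply Theorem \ref{StarThm} and Proposition \ref{RadialProp} to each of the normals $\pm\nN$. This gives diffeomorphisms
\[
\Pi^\pm:\Sigma\to\Omega^\pm\subset\Sph^n\setminus\cL.
\]
Take two copies of $\overline\Sigma$, oriented by $\nN$ and $-\nN$, and glue them along $\cL$. The result is a closed, connected, oriented topological manifold $D$. The extensions of $\Pi^\pm$ agree on $\cL$, so they define a continuous map $\Psi:D\to\Sph^n$. Each preimage of a point outside $\cL$ has local degree $+1$. Therefore
\begin{equation}\label{DegreeEqn}
\mathbf 1_{\Omega^+}+\mathbf 1_{\Omega^-}=\deg\Psi\qquad\text{on }\Sph^n\setminus\cL,
\end{equation}
and the degree is $1$ or $2$.

Let $\cL_0$ be a component of $\cL$. Since $n\geq2$, the Jordan--Brouwer theorem shows that $\Sph^n\setminus\cL_0$ has two components. Both meet $\Sph^n\setminus\cL$, so the latter set is disconnected. If the degree were $2$, then \eqref{DegreeEqn} would make it equal to the connected set $\Omega^+$. So the degree is $1$, and
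\[
\Sph^n\setminus\cL=\Omega^+\sqcup\Omega^-,
\]
with each $\Omega^\pm$ open and diffeomorphic to $\Sigma$. Finally, $\Omega^+$ and $\Omega^-$ lie on opposite sides of $\cL_0$. Hence $\cL\subset\overline{\Omega^+}\cap\overline{\Omega^-}\subset\cL_0$, and $\cL$ is connected.
\end{proof}

\begin{rem}
The map $\Psi$ is a continuous bijection, and hence a homeomorphism. Folding $D$ onto one of its halves shows that the identity of $\overline\Sigma$ factors through a punctured sphere. So $\Sigma$ is contractible, as Bernstein and Wang showed in \cite[Theorem 1.2]{BW2}.
\end{rem}

\appendix
\section{}\label{App}
Here we prove the density statement used in Theorem \ref{StarThm}. It takes the place of \cite[Proposition 5.1]{CIMW}, which is proved by dimension reduction and requires entropy below $3/2$. We use the monotonicity formula and the existence of tangent cones for integral varifolds of locally bounded mean curvature \cite[Sections 17 and 42]{Simon}. Equation \eqref{HutchEqn} is the curvature identity of \cite{Hutchinson} in the case of zero curvature.

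\begin{lem}\label{RegLem}
Let hypersurfaces $M_i\subset\Real^{n+1}$ converge as varifolds to an integral varifold $V$ of locally bounded mean curvature. Let $\zZ\in\spt\|V\|$ have density $\theta<2$, and suppose that, for some constant $C$,
\[
e_i=\int_{M_i\cap B_1(\zZ)}(|A|-C)_+\to0.
\]
Then $\theta=1$.
\end{lem}

\begin{proof}
Choose $\rho_j\to0$ so that $\rho_j^{-1}(V-\zZ)$ converges to a tangent cone $W$. This is a stationary integral varifold with $\|W\|(B_R)=\theta\omega_nR^n$, where $\omega_n$ is the volume of the unit $n$-ball. Choose $i_j$ so large that $N_j=\rho_j^{-1}(M_{i_j}-\zZ)\to W$ and $\rho_j^{1-n}e_{i_j}\to0$. For fixed $R$ and large $j$,
\begin{equation}\label{SmallAEqn}
\int_{N_j\cap B_R}|A|\leq C\rho_j\cH^n(N_j\cap B_R)+\rho_j^{1-n}e_{i_j}\to0.
\end{equation}

Regard $W$ as a measure on pairs $(\xX,P)$, and identify an $n$-plane $P$ with the orthogonal projection onto it. Let $\psi(\xX,P)$ be a compactly supported $C^1$ function and let $\eE\in\Real^{n+1}$. On $N_j$, with $P=T_{\xX}N_j$, the tangent vector field $\psi\,P\eE$ has divergence $P\eE\cdot D_{\xX}\psi+O(|A|)$. The divergence theorem and \eqref{SmallAEqn} give
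\begin{equation}\label{HutchEqn}
\int P\eE\cdot D_{\xX}\psi(\xX,P)\,dW(\xX,P)=0.
\end{equation}
Applying this to $\psi(\xX+sP\eE,P)$ shows that the integral of that function is independent of $s$. So $W$ is invariant under all the maps $(\xX,P)\mapsto(\xX+P\eE,P)$. It follows that $\spt\|W\|$ contains an affine hyperplane $E$, namely $\xX+P$ for any $(\xX,P)\in\spt W$.

A stationary integral varifold has density at least one at every point of its support. Hence subtracting $E$, with multiplicity one, from $W$ leaves a stationary integral varifold. Its area ratios tend to $\theta-1<1$ at infinity, so it is zero by the monotonicity formula. Thus $\theta=1$.
\end{proof}

\end{document}
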